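\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{corA}{Corollary A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\PSH{\mathcal{PSH}}
\def\Xh{\widehat X}
\def\Xo{\widehat X^{\rm o}}
\def\eps{\epsilon}

\title{A boundary cross theorem without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32D15, 32D10; Secondary 32U05}
\keywords{Cross theorem, envelope of holomorphy, Jensen measure, Carleman formula}

\begin{document}

\begin{abstract}
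Let $D,G$ be domains in complex manifolds and let $A\subset\partial D$, $B\subset\partial G$ be arbitrary sets. We show that every separately continuous, separately holomorphic function on $((D\cup A)\times B)\cup(A\times(G\cup B))$ extends holomorphically to a wedge defined by an extremal function $\eta$. This wedge contains those of the earlier theorems of Pflug and Nguy\^en. No smoothness, pseudoconvexity, pluriregularity, local boundedness or joint continuity is assumed. If $A$ and $B$ are open, the wedge is maximal in $D\times G$. If moreover $D$ and $G$ are bounded pseudoconvex domains with $\cC^2$ boundary, then $\eta$ is the plurisubharmonic measure and the wedge is the envelope of holomorphy. The results hold for $N$-fold crosses, under a partial boundedness condition when $N\ge3$.
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

We first fix the notation, following \cite{PN1} where possible. Manifolds are countable at infinity and carry a Riemannian distance. We write $|f|_M:=\sup_M|f|$, and $u^*$ denotes the upper semicontinuous regularization of $u$.

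\subsection{Plurisubharmonic and holomorphic measures}
Let $D$ be a domain in a complex manifold and let $\varnothing\ne A\subset\partial D$. The \emph{plurisubharmonic measure} of $A$ is
\begin{equation}\label{omega}
\omega(\cdot,A,D):=\Big(\sup\{u\in\PSH(D):\ u\le1,\ \limsup_{z\to a}u(z)\le0\text{ for all }a\in A\}\Big)^*.
\end{equation}
For arbitrary $A$ this function does not govern holomorphic extension (see Section 6), and we replace it as follows.

Put $E=E(D,A):=\cC(D\cup A)\cap\cO(D)$. A \emph{condenser} is a pair $\kappa=(K,L)$ of compact sets with $\varnothing\ne K\subset A$ and $K\subset L\subset D\cup A$. Let $L^\circ$ be the interior of $L\cap D$. For $z\in L$ put
\[
\theta_\kappa(z):=\sup\{t^{-1}\log|g(z)|:\ g\in E,\ t>0,\ |g|_K\le1,\ |g|_L\le e^t\}.
\]
Let $\theta^*_\kappa$ be the regularization of $\theta_\kappa$ on $L^\circ$, and put $\theta_\kappa^*:=0$ on $K$. The \emph{holomorphic measure} of $A$ is
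\[
\eta(z,A,D):=\inf\{\theta^*_\kappa(z):\ z\in L^\circ\cup K\},\qquad z\in D\cup A.
\]
It vanishes on $A$, takes values in $[0,1]$, and is plurisubharmonic on $D$.

We say that a sequence $z^\nu\in D\cup A$ \emph{tends to $a$ through a set $S\subset A$} if $z^\nu\to a$ and there is a condenser with $a\in K\subset S$, $z^\nu\in L^\circ\cup K$ for large $\nu$, and $\theta_\kappa^*(z^\nu)\to0$. By Proposition \ref{upper}, this notion covers the modes of approach used in Theorems 1 and 2 below.

\subsection{Cross and separate holomorphicity}
Let $N\ge2$ and let $(D_j,A_j)$, $1\le j\le N$, be pairs as above. Put $E_j:=E(D_j,A_j)$, $A:=A_1\times\dots\times A_N$, and
\begin{align*}
X&:=\bigcup_{j=1}^N A_1\times\dots\times(D_j\cup A_j)\times\dots\times A_N,\\
\Xh&:=\Big\{z\in\prod_j(D_j\cup A_j):\ \eta(z):=\sum_j\eta(z_j,A_j,D_j)<1\Big\},\qquad
\Xo:=\Xh\cap\prod_jD_j.
\end{align*}
If no $\eta(\cdot,A_j,D_j)$ is identically $1$ on $D_j$, then $X\subset\Xh$ by the maximum principle.

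A \emph{slice} of $f:X\to\C$ is a function $f(a',\cdot)$ on $D_j\cup A_j$ obtained by fixing the other variables at some $a'\in\prod_{l\ne j}A_l$. We call $f$ \emph{separately continuous and separately holomorphic} if each slice lies in the corresponding $E_j$. Let $\cS(X)$ be the algebra of such functions which also satisfy
\begin{itemize}
\item[(B)] for all $j$ and $a\in A_j$, the restriction of $f$ to $X\cap\{z_j=a\}$ is locally bounded.
\end{itemize}
\emph{For $N=2$ condition {\rm(B)} holds automatically.} Let $\cS_c(X)$ consist of the continuous functions in $\cS(X)$.

\subsection{Motivations}
Generalizing a theorem of Gonchar \cite{Go} on Jordan domains, Pflug and Nguy\^en obtained the following result.

\begin{thmone}[\cite{PN1}]
Let $D_j\subset\C^{n_j}$ be pseudoconvex and locally $\cC^2$ smooth on the open set $A_j\subset\partial D_j$. Put $\omega(z):=\sum\omega(z_j,A_j,D_j)$, each term being $0$ on $A_j$. Then every $f\in\cS_c(X)$ has a unique continuous extension $\hat f$ to $\{\omega<1\}$ which is holomorphic in the interior. If $f$ is bounded, then $|\hat f|\le|f|_A^{1-\omega}|f|_X^\omega$.
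\end{thmone}

They asked how far the assumptions on $f$, $D_j$ and $A_j$ can be weakened. Pseudoconvexity was removed in \cite{PN3}, and sets of positive measure were treated in \cite{N3}. To our knowledge the strongest result in higher dimension is that of \cite{N1}, which we now recall.

A \emph{system of approach regions} $\cA$ assigns to each $a\in\partial D$ a family of open subsets of $D$ having $a$ in their closure. Taking the upper limits in \eqref{omega} along these regions defines $\omega_\cA$. A set $P\subset\partial D$ is \emph{locally pluriregular} if, for all $a\in P$ and all neighborhoods $U$ of $a$, the function $\omega_\cA(\cdot,P\cap U,D\cap U)$ tends to $0$ along each approach region at $a$. Let $\widetilde A$ be the union of the locally pluriregular sets $P$ with $\overline P\subset A$, and put $\widetilde\omega(\cdot,A,D):=\omega_\cA(\cdot,\widetilde A,D)$.

\begin{thmtwo}[\cite{N1}, scalar boundary case]
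Let $N=2$. If $f\in\cS(X)$ is locally bounded and $f|_A$ is continuous, then there is a holomorphic function on $\{\sum\widetilde\omega(z_j,A_j,D_j)<1\}$ which tends to $f$ along the approach regions at each point of the cross built on $\widetilde A_1,\widetilde A_2$.
\end{thmtwo}

Two questions remained. First, the basic problem of the theory \cite[Problem 1]{N2} is posed for functions that are only separately continuous. Examples of Dru\.zkowski (\cite{Dr}, \cite[Section 10]{PN2}) show that such functions may violate either hypothesis of Theorem 2. They have been handled when both factors have dimension one and the boundary sets lie on Jordan arcs \cite[Theorem B]{PN2}.

Second, one would like to know whether the wedge is maximal. In \cite{PN4} this is proved for certain planar crosses, and in higher dimension under a Stein neighborhood hypothesis, which is verified there for certain sets of strongly pseudoconvex points. Weaker conditions are asked for in that paper.

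\subsection{The main results}

\begin{mainthm}
Let $D_j$ be a domain in a complex manifold and let $A_j$ be any nonempty subset of $\partial D_j$, $1\le j\le N$. To every $f\in\cS(X)$ there corresponds a function $\hat f:\Xh\to\C$ which is holomorphic on $\Xo$, equals $f$ on $X\cap\Xh$, and has the following properties.
\begin{itemize}
\item[1)] The map $f\mapsto\hat f$ is linear and multiplicative. If $f$ is the restriction of some $F\in\cC(\prod(D_j\cup A_j))\cap\cO(\prod D_j)$, then $\hat f=F$ on $\Xh$.
\item[2)] If $f$ is bounded, then $|\hat f(z)|\le|f|_A^{1-\eta(z)}|f|_X^{\eta(z)}$ for $z\in\Xh$.
\item[3)] Fix $j$ and $z'=(z_l)_{l\ne j}$ with $\sum_{l\ne j}\eta(z_l,A_l,D_l)<1$. Then $A_j$ is an increasing union of relatively closed sets $A_j^m$ such that $\hat f(z',z_j^\nu)\to\hat f(z',a)$ whenever $z_j^\nu$ tends to $a$ through some $A_j^m$.
\item[4)] Suppose that $f$ is locally bounded and $f|_A$ is continuous. Let $z^\nu\to x\in\Xh$, where $z^\nu_j$ tends to $x_j$ through $A_j$ for each $j$ with $x_j\in A_j$. Then $\hat f(z^\nu)\to\hat f(x)$.
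\end{itemize}
\end{mainthm}

The function $\hat f$ is given by the Carleman-type formula \eqref{carleman}. We shall see that $\eta\le\widetilde\omega$ for every system of approach regions, and that the extensions of Theorems 1 and 2 are obtained from Parts 2) and 4). On smooth boundaries, Part 3) takes the following form.

\begin{corA}
Let $N=2$ and let $D_j\subset\C^{n_j}$ be any domains which are locally $\cC^2$ smooth on $A_j$. Let $f$ be separately continuous and separately holomorphic on $X$.
\begin{itemize}
\item[1)] Suppose that $A_1,A_2$ are open. There is a unique holomorphic function $\hat f$ on $\{\sum\omega(z_j,A_j,D_j)<1\}$ such that, for each $z_1\in D_1$, we have $\lim_{z_2\to a}\hat f(z_1,z_2)=f(z_1,a)$ for all $a$ in a dense open subset of $A_2$.
\item[2)] Suppose that $A_1,A_2$ are measurable and of positive surface measure. Then $X\subset\Xh$, and for each $z_1\in D_1$ the function $\hat f(z_1,\cdot)$ has nontangential limit $f(z_1,a)$ at almost every $a\in A_2$.
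\end{itemize}
The same limits hold with the variables interchanged.
\end{corA}

\begin{thmB}
Suppose that each $A_j$ is open in $\partial D_j$.
\begin{itemize}
\item[1)] There is $f\in\cS_c(X)$ such that $\hat f$ cannot be continued holomorphically across any point of $\partial\Xo\cap\prod D_j$.
\item[2)] If each $D_j\subset\C^{n_j}$ is a bounded pseudoconvex domain with $\cC^2$ boundary, then $\eta(\cdot,A_j,D_j)=\omega(\cdot,A_j,D_j)$ on $D_j$. Moreover $f$ can be chosen so that $\hat f$ cannot be continued across any point of $\partial\Xo$. Thus the wedge of Theorem 1 is the envelope of holomorphy of $X$.
\end{itemize}
\end{thmB}

The proof of the Main Theorem runs as follows. A Jensen measure turns the two-constant inequality at $z_j$ into a sequence of measures on $A_j$ which reproduces the value at $z_j$. The products of these measures, applied to $f$, converge when $\eta(z)<1$. Unbounded functions are reached through an increasing sequence of compact crosses, and the same Jensen measures show that no part of the wedge is lost in the limit.

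Several ingredients are borrowed. Carleman formulas were brought to this problem by Gonchar \cite{Go}, and Hilbert scales by Zahariuta \cite{Za}. The construction of Jensen measures goes back to Bishop (see \cite{Ga}), and our splitting of the evaluation functional is the one used in real interpolation. Exhaustion by sets of boundedness is classical in the theory of crosses; compare \cite{PN2}.

Section 2 contains the Jensen measures and an approximation theorem for $\cC^2$ pseudoconvex domains. Section 3 compares $\eta$ with the plurisubharmonic measures. Section 4 treats compact crosses, and Section 5 proves the Main Theorem and Corollary A. Section 6 proves Theorem B and states what remains open.

\section{Auxiliary results}

\subsection{Jensen measures and Carleman sequences}
Fix a condenser $\kappa=(K,L)$. The function $\theta_\kappa$ is lower semicontinuous, takes values in $[0,1]$, vanishes on $K$, and decreases when $K$ or $L$ grows. By definition,
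\begin{equation}\label{two}
|g(z)|\le|g|_K^{1-\theta_\kappa(z)}|g|_L^{\theta_\kappa(z)},\qquad g\in E,\ z\in L.
\end{equation}
On $L^\circ$ the function $\theta^*_\kappa$ is plurisubharmonic and equals $\theta_\kappa$ almost everywhere. The union of two condensers is a condenser. Hence $\eta$ is locally the infimum of a downward directed family of plurisubharmonic functions, and is therefore plurisubharmonic.

\begin{lem}\label{jensen}
{\rm 1)} For each $z\in L$ there is a probability measure $\sigma$ on $L$ with $\sigma(K)=1-\theta_\kappa(z)$ and $\log|g(z)|\le\int\log|g|\,d\sigma$ for all $g\in E$.

{\rm 2)} If compact sets $K^m$ increase to $K$, then $\theta_{(K^m,L)}\searrow\theta_\kappa$ on $L$ and $\theta^*_{(K^m,L)}\searrow\theta^*_\kappa$ on $L^\circ$.
\end{lem}

\begin{proof}
Put $\theta:=\theta_\kappa(z)$ and $p(\phi):=(1-\theta)\max_K\phi+\theta\max_L\phi$ for $\phi\in\cC(L,\R)$. Consider the functions $\psi\in\cC(L,\R)$ such that $n\psi\ge\log|g|$ for some integer $n\ge1$ and some $g\in E$ with $g(z)=1$. Since $E$ is an algebra, their closure $\Gamma$ is a convex cone. By \eqref{two}, $p\ge0$ on $\Gamma$.

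Hence $\phi\mapsto\inf_{\psi\in\Gamma}p(\phi+\psi)$ is finite and sublinear. By the Hahn--Banach theorem there is a linear functional $\sigma\le p$ with $\sigma\ge0$ on $\Gamma$. The first inequality says that $\sigma$ is a probability measure with $\sigma(K)\ge1-\theta$. The second, applied to $\max(\log|g/g(z)|,-M)$ with $M\to\infty$, gives Jensen's inequality.

Jensen's inequality implies $\theta_{(K',L)}(z)\le1-\sigma(K')$ for every nonempty compact $K'\subset K$. Taking $K'=K$ completes Part 1), and taking $K'=K^m$ gives the first assertion of Part 2). Finally, $\lim_m\theta^*_{(K^m,L)}$ and $\theta_\kappa^*$ are plurisubharmonic and agree almost everywhere, so they agree everywhere.
\end{proof}

Let $z\in L$ and $\theta_\kappa(z)\le\alpha<1$. A \emph{Carleman sequence of order $\alpha$} for $z$ is a sequence $(\mu_k)_{k\ge0}$ of complex measures on $K$ such that, for some constant $C$,
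\begin{equation}\label{cs}
\|\mu_k\|\le Ce^{k\alpha},\qquad\Big|g(z)-\int g\,d\mu_k\Big|\le Ce^{-k(1-\alpha)}|g|_L\quad(g\in E).
\end{equation}

\begin{lem}\label{standard}
Let $\sigma$ be as in Lemma \ref{jensen} and let $\theta:=\theta_\kappa(z)<1$. There are measures $\mu_k$ on $K$ with $|\mu_k|\le e^{k\theta}\sigma$ and
\[
\Big|g(z)-\int g\,d\mu_k\Big|\le e^{-k(1-\theta)}\|g\|_{L^2(\sigma)},\qquad g\in E.
\]
\end{lem}

\begin{proof}
Let $w:=e^{k\theta}$ on $K$ and $w:=e^{-k(1-\theta)}$ on $L\setminus K$. Then $\int\log w\,d\sigma=0$, so
\[
|g(z)|\le\exp\int\log(|g|w)\,d\sigma\le\int|g|w\,d\sigma .
\]
By the Hahn--Banach theorem, there is $h$ with $|h|\le1$ such that $g(z)=\int ghw\,d\sigma$ for all $g\in E$. Let $\mu_k$ be the restriction of $hw\sigma$ to $K$.
\end{proof}

We call this the \emph{standard} sequence. It satisfies \eqref{cs} with $C=1$ for every $\alpha\ge\theta_\kappa(z)$.

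\subsection{Approximation on $\cC^2$ pseudoconvex domains}
This subsection is needed only for Part 2) of Theorem B. Here $D\subset\C^n$ is a bounded pseudoconvex domain with $\cC^2$ boundary.

\begin{theorem}\label{approx}
Let $u\in\PSH(D)$ with $0\le u\le1$, let $\varphi\in\cC(\overline D)$ with $u\le\varphi$ on $D$, and let $z_0\in D$ and $\eps>0$. For every large integer $k$ there is $g\in\cC(\overline D)\cap\cO(D)$ such that
\[
\tfrac1k\log|g|\le\varphi+\eps\ \text{ on }\overline D,\qquad\tfrac1k\log|g(z_0)|\ge u(z_0)-\eps.
\]
\end{theorem}

The theorem follows at once from the next two lemmas. Results like the first are known on B-regular and on star-shaped domains \cite{Wi}. For $\cC^\infty$ boundaries, results like the second come from Kohn's weighted theory \cite{Ko,Ca}, whose use of a large weight we imitate.

\begin{lem}\label{pshapprox}
With $u,\varphi,z_0,\eps$ as above, there is a smooth strictly plurisubharmonic function $v$ near $\overline D$ with $v\le\varphi+\eps$ on $\overline D$ and $v(z_0)\ge u(z_0)$.
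\end{lem}

\begin{proof}
Extend $\varphi$ continuously to $\C^n$. Let $\rho$ be the signed distance to $\partial D$, negative in $D$. Write $\partial\rho(y)\xi=\sum\rho_{z_j}(y)\xi_j$, and let $\cL$ denote the Levi form. The constants $C,C_1$ depend only on $D$.

Near $\partial D$ the function $\rho$ is of class $\cC^2$. Its gradient at $y$ equals that at the nearest boundary point, and the two Hessians differ by $O(|\rho(y)|)$ \cite[\S14.6]{GT}. Pseudoconvexity therefore gives, on both sides of $\partial D$,
\begin{equation}\label{levi}
\cL\rho(y;\xi)\ge-C|\rho(y)||\xi|^2-C|\partial\rho(y)\xi||\xi|.
\end{equation}
Fix $0<\delta<1$ and $R$ with $\log(R/2)>2+1/\delta$. Then choose positive numbers $t,h,s$ in this order, each sufficiently small in terms of the preceding choices. In particular $h<t$ and $h<-\rho(z_0)$.

\smallskip\noindent{\bf Step 1:} {\it A function defined across the boundary.}
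For $y$ in the shell $\Sigma:=\{-h<\rho<s/(4R)\}$ and $|Z|\le R$ put $d(y,Z):=\rho(y-tZ)/t$. By Taylor's formula,
\begin{equation}\label{taylor}
|d(y,Z)+\langle\nabla\rho(y),Z\rangle|\le1/(4R),
\end{equation}
where the scalar product is the real one. Put
\[
F_y:=\{Z:\ |Z|\le R,\ d(y,Z)\ge1/R\},\qquad Q(y,Z):=\log\frac{1+|Z|^2}{d(y,Z)}.
\]
From \eqref{taylor} we obtain three facts:
\begin{itemize}
\item $Q\ge0$ on $F_y$, and $Q\ge\log(R/2)$ where $|Z|=R$ or $d=1/R$;
\item $F_y$ contains the ball $B_y:=\{|Z+\nabla\rho(y)|\le1/4\}$, on which $Q\le2$;
\item $\langle\nabla\rho(y),Z\rangle\le-3/(4R)$ on $F_y$, so that $y+sZ\in D$ for $Z\in F_y$.
\end{itemize}
Hence
\[
w(y):=\max_{Z\in F_y}\big(u(y+sZ)-\delta Q(y,Z)\big)
\]
is upper semicontinuous on $\Sigma$. By the choice of $R$, every maximizer satisfies $|Z|<R$ and $d>1/R$.

\smallskip\noindent{\bf Step 2:} {\it For a suitable $C_1$, the function $w+50\delta e^{\rho/h}+C_1\delta|y|^2$ is plurisubharmonic on $\Sigma$.}
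Fix $y_0\in\Sigma$, a vector $\xi\ne0$, and a maximizer $Z_0$. The point $x_0:=y_0-tZ_0$ lies outside $\overline D$. Choose $\zeta$ so that $\xi-t\zeta$ is the orthogonal projection of $\xi$ onto $\ker\partial\rho(x_0)$. Then
\[
t|\zeta|=2|\partial\rho(x_0)\xi|\le2|\partial\rho(y_0)\xi|+Ct|Z_0||\xi|.
\]
We apply $\partial^2/\partial\lambda\partial\bar\lambda$ at $\lambda=0$ along the line $(y_0+\lambda\xi,Z_0+\lambda\zeta)$. By \eqref{levi}, the term $-\log d$ contributes
\[
-\cL\rho(x_0;\xi-t\zeta)/\rho(x_0)\le C|\xi|^2.
\]
The term $\log(1+|Z|^2)$ contributes at most
\[
\frac{|\zeta|^2}{1+|Z_0|^2}\le C|\xi|^2+\frac{8|\partial\rho(y_0)\xi|^2}{t^2}.
\]
On the other hand, since $|\rho|\le h$ on $\Sigma$, \eqref{levi} gives
\[
\cL(e^{\rho/h})(y_0;\xi)\ge\frac{|\partial\rho(y_0)\xi|^2}{2eh^2}-C|\xi|^2.
\]
Since $h<t$ and $50/(2e)>8$, for large $C_1$ the function
\[
u(y+sZ)-\delta Q(y,Z)+50\delta e^{\rho(y)/h}+C_1\delta|y|^2
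\]
is subharmonic along this line near $\lambda=0$. It is a minorant of the function under study and equals it at $\lambda=0$. This gives the sub-mean inequality on small circles in the direction $\xi$, which proves Step 2.

\smallskip\noindent{\bf Step 3:} {\it Gluing.}
The function $U(y):=\max_{|x-y|\le sR}u(x)$ is plurisubharmonic on $\{\rho<-h/4\}$. We claim that
\[
U-3\delta\le w\le U\qquad\text{on }\{-h<\rho\le-h/2\}.
\]
The upper bound holds because $Q\ge0$. For the lower one, let $M(r)$ be the maximum of $u$ on the closed ball of radius $r\le h/4$ about $y-s\nabla\rho(y)$. Then $w(y)\ge M(s/4)-2\delta$ and $U(y)\le M(2sR)$. As $M$ is convex in $\log r$ with values in $[0,1]$,
\[
M(2sR)-M(s/4)\le\log(8R)/\log(h/s)\le\delta .
\]
This proves the claim.

It follows that $w_1:=w+50\delta e^{\rho/h}$ is smaller than $w_2:=U+22\delta$ near $\rho=-h$, and larger near $\rho=-h/2$. Take $w_2$ on $\{\rho\le-h\}$, $\max(w_1,w_2)$ on $\{-h<\rho<-h/2\}$, and $w_1$ on the rest of $\Sigma$, and add $C_1\delta|y|^2$. The result $V$ is plurisubharmonic near $\overline D$. It satisfies $V(z_0)\ge u(z_0)$ and, for small $s$, $V\le\varphi+C\delta$. We obtain $v$ by mollifying $V$ and adding $\delta|y|^2$, with $\delta$ small.
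\end{proof}

\begin{lem}\label{holapprox}
Let $v$ be smooth and strictly plurisubharmonic near $\overline D$, and let $z_0\in D$. There is $C$ such that for every large $k$ some $g\in\cC(\overline D)\cap\cO(D)$ satisfies $g(z_0)=e^{kv(z_0)}$ and $|g|\le Ck^ne^{kv}$ on $\overline D$.
\end{lem}

\begin{proof}
Let $\|\cdot\|$ be the norm of $L^2(D,e^{-2kv})$. Put $m:=n+1$ and $\|h\|_m:=\sum_{|\beta|\le m}\|\partial^\beta h\|$, with real derivatives. We only use scales $0<\eps\le1/k$, on which the weight varies by a bounded factor. Constants are independent of $k$ and $\eps$. Define
\[
\mathcal N(\eps,g):=\inf\{\|g-h\|+\eps^m\|h\|_m:\ h\in\cC^\infty(\overline D)\}.
\]

Choose test functions $\chi_0,\dots,\chi_p$ with sum $1$ near $\overline D$, and test functions $\psi_0,\dots,\psi_p$ with integral $1$, as follows. The function $\chi_0$ is supported in $D$, the other $\chi_i$ vanish near $z_0$, and $\psi_0$ is radial. Moreover $z+\tau\zeta\in D$ for $z\in\overline D\cap\operatorname{supp}\chi_i$, $\zeta\in\operatorname{supp}\psi_i$, and all sufficiently small $\tau>0$, uniformly in $z$ and $\zeta$. Put
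\[
P_ig(z):=\sum_{l=1}^m(-1)^{l+1}\binom ml\int g(z+l\eps\zeta)\psi_i(\zeta)\,d\zeta,\qquad S_\eps g:=\sum_i\chi_iP_ig\in\cC^\infty(\overline D).
\]
Then
\begin{equation}\label{smooth}
\sum_i\|1_{\operatorname{supp}\chi_i}(P_ig-g)\|+\eps^m\|S_\eps g\|_m\le C\,\mathcal N(\eps,g).
\end{equation}
Indeed, split $g=(g-h)+h$. For $g-h$, use Minkowski's inequality and let derivatives fall on $\psi_i$. For $h$, let derivatives fall on $h$, and note that $h-P_ih$ is an average of $m$-th differences with step $O(\eps)$.

Let $g$ be holomorphic. Then each $P_ig$ is holomorphic and $P_0g=g$. So $S_\eps g=g$ on a fixed neighborhood of $z_0$, and
\[
\bar\partial S_\eps g=\sum_i(P_ig-g)\bar\partial\chi_i .
\]
We apply H\"ormander's theorem \cite{Ho} with the weight $2kv+2n\log|z-z_0|$, whose Levi form is at least $ck|\xi|^2$. It gives $b$ with
\[
\bar\partial b=\bar\partial S_\eps g,\qquad b(z_0)=0,\qquad\|b\|\le Ck^{-1/2}\mathcal N(\eps,g).
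\]
Thus $g':=S_\eps g-b$ is holomorphic and $g'(z_0)=g(z_0)$. Taking $h=S_\eps g$, we get
\[
\mathcal N(\lambda\eps,g')\le C(k^{-1/2}+\lambda^{n+1})\mathcal N(\eps,g),\qquad0<\lambda<1.
\]
Fix $\lambda$ small, and then take $k$ so large that this factor is at most $\lambda^n/2$.

By the Ohsawa--Takegoshi theorem \cite{OT} there is $g_0\in\cO(D)$ with $g_0(z_0)=e^{kv(z_0)}$ and $\|g_0\|\le C$. Iterating the construction at the scales $\eps_j:=\lambda^j/k$ gives holomorphic functions $g_j$ with $g_j(z_0)=g_0(z_0)$ and $\mathcal N(\eps_j,g_j)\le C\lambda^{nj}2^{-j}$. Put $h_j:=S_{\eps_j}g_j$. By \eqref{smooth} and the bound on $b$,
\[
\|h_j-g_j\|+\|h_{j+1}-h_j\|+\eps_j^m\|h_{j+1}-h_j\|_m\le C\lambda^{nj}2^{-j}.
\]
Since $m>n$, Sobolev's inequality on interior cones of height comparable to $\eps_j$ yields
\[
|h_{j+1}-h_j|e^{-kv}\le C\eps_j^{-n}\lambda^{nj}2^{-j}=Ck^n2^{-j}\quad\text{on }\overline D.
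\]
In the same way $|h_0|e^{-kv}\le Ck^n$. So $h_j$ converges uniformly on $\overline D$. The limit is also the $L^2$ limit of $g_j$, and it has the required properties.
\end{proof}

\section{Estimates for the holomorphic measure}

\begin{prop}\label{upper}
Let $\cA$ be any system of approach regions, let $P$ be locally pluriregular with $\overline P\subset A$, and let $a\in P$. Every sequence tending to $a$ within an approach region tends to $a$ through $\overline P$. Consequently $\eta(\cdot,A,D)\le\widetilde\omega(\cdot,A,D)$.
\end{prop}

\begin{proof}
For $b\in P$ put $V_{b,r}:=D\cap B(b,r)$ and $\omega_{b,r}:=\omega_\cA(\cdot,P\cap B(b,r),V_{b,r})$. Let $r$ be small, $z\in V_{a,r}$ and $\omega_{a,r}(z)<\eps<1$. We construct a condenser with
\begin{equation}\label{local}
a\in K\subset\overline P,\qquad L\subset\overline{B(a,5r)},\qquad z\in L^\circ,\qquad\theta^*_{(K,L)}(z)\le2\eps.
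\end{equation}

Put $r_k:=2^{-k}r$ and $\eps_k:=2^{-k}\eps$. Let $T_k$ be the open set of points $x$ such that $x\in V_{b,r_k}$ and $\omega_{b,r_k}(x)<\eps_k$ for some $b\in P$. By local pluriregularity, $T_k$ contains the germ of each approach region at each point of $P$.

Let $x\in T_k$, with corresponding point $b$. Exhaust $V_{b,r_k}$ by open sets $\Omega_l\Subset V_{b,r_k}$, and $T_{k+1}\cap V_{b,r_k}$ by open sets $T^l\Subset T_{k+1}\cap\Omega_l$. The relative extremal functions of $T^l$ in $\Omega_l$ decrease to a plurisubharmonic function which is at most $1$ and vanishes on $T_{k+1}\cap V_{b,r_k}$. This limit is therefore at most $\omega_{b,r_k}$. So one of the extremal functions is less than $\eps_k$ near $x$.

By compactness, for every compact $C_k\subset T_k$ we find compact sets $C_{k+1}\subset T_{k+1}$ and $L_k\subset D$ with the following properties. The set $L_k$ contains $C_k\cup C_{k+1}$, it lies within distance $r_k$ of $P$ and within distance $2r_k$ of $C_k$, and
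\[
\max_{C_k}u^+\le\max_{C_{k+1}}u^++\eps_k\qquad\text{for all }u\in\PSH(D)\text{ with }u\le1\text{ on }L_k.
\]
Start with a compact neighborhood $C_0\subset T_0\cap V_{a,r}$ of $z$. Let $L$ be the closure of $\{a\}\cup\bigcup L_k$, and let $K:=L\cap\overline P$. A point of $L$ which is in no $L_k$ lies in $K$, so $(K,L)$ is a condenser.

If $u=t^{-1}\log|g|$ competes for $\theta_{(K,L)}$, then $u^+$ is continuous on $L$ and vanishes on $K$. Hence $\max_{C_k}u^+\to0$, and $u\le\sum\eps_k=2\eps$ on $C_0$. This proves \eqref{local}.

Now let $z^\nu\to a$ in an approach region. For large $\nu$ we can apply \eqref{local} to $z^\nu$, with values of $r$ and $\eps$ that tend to $0$ slowly as $\nu\to\infty$. The resulting condensers shrink to $a$, so their union is a condenser. It shows that $z^\nu$ tends to $a$ through $\overline P$. In particular $\eta$ tends to $0$ along the approach regions at all points of $\widetilde A$. Thus $\eta$ competes in the definition of $\widetilde\omega$.
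\end{proof}

\begin{prop}\label{equal}
Let $A$ be open in $\partial D$, and let $D$ be locally $\cC^2$ smooth on $A$.
\begin{itemize}
\item[1)] We have $\eta\le\omega$. Every sequence in $D\cup A$ converging to $a\in A$ tends to $a$ through each neighborhood of $a$ in $A$.
\item[2)] If $D\subset\C^n$ is a bounded pseudoconvex domain with $\cC^2$ boundary, then $\eta=\omega$ on $D$.
\end{itemize}
\end{prop}

\begin{proof}
By \cite[Proposition 3.2]{PN1}, the plurisubharmonic measure of an open $\cC^2$ piece of the boundary tends to $0$ at each point of that piece. So open sets $P\Subset A$ are locally pluriregular for unrestricted approach, and Part 1) follows from Proposition \ref{upper}. Terms of the sequence that lie in $A$ are simply added to $K$ and $L$.

For Part 2), fix a condenser $\kappa$, a point $z_0\in L^\circ$ and $\eps>0$. As $\omega$ tends to $0$ on $K$, there is $\varphi\in\cC(\overline D)$ with $\omega\le\varphi\le1$ and $\varphi\le\eps$ on $K$. Let $g$ be given by Theorem \ref{approx} for $u=\omega$. Then $e^{-2k\eps}g$ competes for $\theta_\kappa$ with $t=k$. Hence $\theta_\kappa(z_0)\ge\omega(z_0,A,D)-3\eps$.
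\end{proof}

\section{A quantitative theorem for compact crosses}

A \emph{frame} $\kappa$ is an $N$-tuple of condensers $\kappa_j=(K_j,L_j)$ for the pairs $(D_j,A_j)$. We write
\begin{gather*}
K:=\prod K_j,\qquad L:=\prod L_j,\qquad X_\kappa:=\bigcup_jK_1\times\dots\times L_j\times\dots\times K_N,\\
\theta_\kappa(z):=\sum\theta_{\kappa_j}(z_j),\qquad\theta^*_\kappa(z):=\sum\theta^*_{\kappa_j}(z_j).
\end{gather*}
We say that $f\in\cS(X)$ is \emph{controlled by $M$ on $\kappa$} if, for all $i$ and all $a'\in\prod_{j\ne i}K_j$, the slice $f(a',\cdot)$ is on $K_i$ the pointwise limit of functions $g_\nu\in E_i$ with $|g_\nu|_{L_i}\le M$.

This holds if $|f|_{X_\kappa}\le M$. It passes to smaller frames, and to sums and products with the obvious constants. It implies $|f|_K\le M$. Note also that $f|_K$ is Borel, being separately continuous on a product of compact metric spaces.

\begin{theorem}\label{compact}
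Let $f\in\cS(X)$ be controlled by $M$ on $\kappa$.
\begin{itemize}
\item[1)] Let $z\in L$ with $\theta_\kappa(z)<1$, and let $(\mu^j_k)$ be Carleman sequences for $z_j$ of orders $\alpha_j$, where $\alpha:=\sum\alpha_j<1$. Then
\begin{equation}\label{carleman}
f_\kappa(z):=\lim_{k\to\infty}\int_Kf\,d(\mu^1_k\otimes\dots\otimes\mu_k^N)
\end{equation}
exists and does not depend on the sequences or their orders.
\item[2)] Let $\sum\alpha_j<1$ and $W_j:=\{z_j\in L_j:\theta_{\kappa_j}(z_j)\le\alpha_j\}$. Then $f_\kappa$ is separately continuous on $W:=\prod W_j$ and holomorphic in the interior of $W\cap\prod D_j$. If $f$ is bounded on $X_\kappa$ and continuous on $K$, then $f_\kappa$ is continuous on $W$.
\item[3)] If $f'$ is also controlled on $\kappa$, then $(ff')_\kappa=f_\kappa f'_\kappa$.
\item[4)] $|f_\kappa(z)|\le|f|_K^{1-\theta_\kappa(z)}M^{\theta_\kappa(z)}$.
\end{itemize}
\end{theorem}

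\begin{proof}
{\bf Step 1:} {\it Convergence.}
Put $\Delta^j_0:=\mu^j_0$ and $\Delta_k^j:=\mu_k^j-\mu_{k-1}^j$. By \eqref{cs}, $\|\Delta^j_k\|\le Ce^{k\alpha_j}$ and $|\int g\,d\Delta_k^j|\le Ce^{-k(1-\alpha_j)}|g|_{L_j}$ for $g\in E_j$. By control and dominated convergence,
\begin{equation}\label{slice}
\Big|\int f(a',\cdot)\,d\Delta^i_k\Big|\le CMe^{-k(1-\alpha_i)},\qquad a'\in\prod_{j\ne i}K_j.
\end{equation}
For $\mathbf k=(k_1,\dots,k_N)$ let
\[
I(\mathbf k):=\int f\,d(\Delta^1_{k_1}\otimes\dots\otimes\Delta^N_{k_N}).
\]
We integrate first in a variable $i$ for which $k_i=\max\mathbf k$, and obtain
\begin{equation}\label{key}
|I(\mathbf k)|\le CM\exp\Big(\sum_jk_j\alpha_j-k_i\Big)\le CMe^{-(1-\alpha)\max\mathbf k}.
\end{equation}
Hence $\sum I(\mathbf k)$ converges absolutely. Its partial sum over $\max\mathbf k\le k$ is the integral in \eqref{carleman}, so the limit exists. For $\alpha<c<1$ we also get
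\begin{equation}\label{tail}
\sum_{\max\mathbf k>k}|I(\mathbf k)|\le CMe^{-(1-c)k}.
\end{equation}
For standard sequences the last constant depends only on $N$, $\alpha$ and $c$.

Using the given measures for even $k$ and the standard ones for odd $k$, we again obtain Carleman sequences of orders $\alpha_j$. Since \eqref{carleman} converges for them too, the limit is the one given by the standard sequences. This proves Part 1).

\smallskip\noindent{\bf Step 2:} {\it Continuity and holomorphy.}
We use standard sequences. Fix $i$ and $z'\in\prod_{j\ne i}W_j$. For $z_i\in W_i$ we have
\[
f(a',z_i)=\sum_l\int f(a',\cdot)\,d\Delta_l^i,
\]
because each slice lies in $E_i$. By \eqref{slice}, this is a Borel function of $a'$, bounded uniformly for $z_i\in W_i$. So
\[
\Phi_k(z_i):=\int f(a',z_i)\,d\Big(\bigotimes_{j\ne i}\mu_k^j\Big)(a')
\]
is continuous on $W_i$ and holomorphic in the interior of $W_i\cap D_i$. It is the sum of the $I(\mathbf k)$ with $k_j\le k$ for all $j\ne i$. By \eqref{tail}, $\Phi_k\to f_\kappa(z',\cdot)$ uniformly in $z_i$ and $z'$. This gives separate continuity and, by Hartogs' theorem, holomorphy.

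Suppose now that $f$ is bounded on $X_\kappa$ and continuous on $K$. By \eqref{two}, the map $a'\mapsto f(a',\cdot)$ is continuous with values in $\cC(W_i)$. The slices are therefore equicontinuous on $W_i$. So each $\Phi_k$, and hence $f_\kappa(z',\cdot)$, has a modulus of continuity independent of $z'$. This holds for every $i$, so $f_\kappa$ is continuous on $W$.

\smallskip\noindent{\bf Step 3:} {\it Multiplicativity.}
Fix $z$, Jensen measures $\sigma_j$ for $z_j$, and the associated standard sequences. Let $P=g_1\otimes\dots\otimes g_N$ with $g_j\in E_j$ and $g_j(z_j)\ne0$. The measures $g_j\mu^j_k/g_j(z_j)$ form a Carleman sequence for $z_j$, so Part 1) gives
\begin{equation}\label{module}
(Pf')_\kappa(z)=P(z)f'_\kappa(z).
\end{equation}
By linearity, \eqref{module} holds for all $P$ in the algebraic tensor product $\bigotimes E_j$. We shall pass to the limit $P\to f$ in a suitable Hilbert space.

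Let $H_j$ and $H'_j$ be the closures of $E_j$ in $L^2(K_j,\sigma_j)$ and $L^2(L_j,\sigma_j)$ respectively. The restriction $R_j:H_j'\to H_j$ is a contraction with dense range. So $S_j:=(R_jR_j^*)^{-1/2}\ge1$ is self-adjoint in $H_j$. Its domain is the range of $R_j$, it has $E_j$ as a core, and
\[
\|S_j\phi\|=\min\{\|h\|:R_jh=\phi\}.
\]
Let $S_j$ act in the $j$-th variable on the Hilbert tensor product of $H_1,\dots,H_N$. Let $\cH$ be the common domain of these operators, with the norm $(\sum\|S_j\phi\|^2)^{1/2}$. We need three facts.

(a) \emph{Multiplication by a controlled function is bounded on $\cH$.} In particular $f,f'\in\cH$. It suffices to check this on slices. Let $\phi=R_jh$, where $h=\lim g_\nu$ in $H_j'$ and $g_\nu\in E_j$. Let $\phi'$ be the pointwise limit on $K_j$ of functions $g'_\nu\in E_j$ with $|g'_\nu|_{L_j}\le M'$. Then $g_\nu g_\nu'\to\phi\phi'$ in $H_j$, and $\limsup\|g_\nu g_\nu'\|_{H_j'}\le M'\|h\|$. By weak compactness, $\|S_j(\phi\phi')\|\le M'\|S_j\phi\|$.

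(b) \emph{Formula \eqref{carleman} defines a bounded functional on $\cH$.} By Lemma \ref{standard}, $\Delta_k^j$ has norm $O(e^{k\alpha_j})$ on $H_j$, and norm $O(e^{-k(1-\alpha_j)})$ on the domain of $S_j$. So \eqref{key} holds with $M$ replaced by the norm of $\cH$.

(c) \emph{$\bigotimes E_j$ is dense in $\cH$.} The $S_j$ commute, so each element of $\cH$ is the limit of its spectral truncations in all variables. These truncations lie in the Hilbert tensor product of the domains of the $S_j$. The norm of that space dominates the norm of $\cH$, and $\bigotimes E_j$ is dense in it.

Letting $P\to f$ in $\cH$ in \eqref{module}, and using $P(z)=P_\kappa(z)$, we obtain Part 3).

\smallskip\noindent{\bf Step 4:} {\it The estimate.}
Let $\theta_\kappa(z)<c<1$. By \eqref{cs} and \eqref{tail},
\[
|f_\kappa(z)|\le e^{kc}|f|_K+CMe^{-(1-c)k}\qquad(k\ge0).
\]
Optimizing in $k$ gives $|f_\kappa(z)|\le C|f|_K^{1-c}M^c$, with $C$ independent of $f$. Apply this to $f^p$, which is controlled by $M^p$, and use Part 3). Taking $p$-th roots, letting $p\to\infty$, and then letting $c\to\theta_\kappa(z)$, we obtain Part 4).
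\end{proof}

\section{Proof of the Main Theorem}

\begin{lem}\label{exhaust}
Let $f\in\cS(X)$ and let $\kappa$ be a frame. There are relatively closed sets $A_j^m\nearrow A_j$, depending only on $f$ and on the $\kappa_l$ with $l\ne j$, such that $f$ is controlled by $m$ on
\[
\kappa^m:=(K_j\cap A_j^m,L_j)_{1\le j\le N}.
\]
\end{lem}

\begin{proof}
Let $Y_j$ be the compact $(N-1)$-fold cross formed by the $\kappa_l$ with $l\ne j$. For $N=2$ it is the set $L_l$. Let $A_j^m$ be the closure in $A_j$ of
\[
S_j^m:=\{a\in A_j:\ |f|\le m\text{ on }\{a\}\times Y_j\}.
\]
By (B), these sets increase to $A_j$.

Given $i$ and $a'\in\prod_{l\ne i}(K_l\cap A_l^m)$, pick $j\ne i$ and write $a_j=\lim a^\nu$ with $a^\nu\in S_j^m$. Let $g_\nu$ be the slice in the $i$-th variable obtained by replacing $a_j$ with $a^\nu$. Then $|g_\nu|_{L_i}\le m$. By continuity of $f$ in the $j$-th variable, $g_\nu\to f(a',\cdot)$ pointwise on $K_i$.
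\end{proof}

\begin{proof}[Proof of the Main Theorem]
{\bf Step 1:} {\it The functions $f_\kappa$ are compatible.}
Let $f$ be controlled on $\kappa$ and on $\kappa'$, and let $\theta_\kappa(z)<1$ and $\theta_{\kappa'}(z)<1$. If $\kappa$ is contained in $\kappa'$, then Carleman sequences for $\kappa$ are also Carleman sequences for $\kappa'$. So $f_\kappa(z)=f_{\kappa'}(z)$.

In general, apply Lemma \ref{exhaust} to the union $\lambda$ of the two frames. The frame $\kappa'':=(K_j\cap A_j^m,L_j)_j$ is contained in both $\kappa$ and $\lambda^m$. By Lemma \ref{jensen}, $\theta_{\kappa''}(z)<1$ for large $m$. Hence
\[
f_\kappa(z)=f_{\kappa''}(z)=f_{\lambda^m}(z)\qquad\text{for large }m.
\]
The same holds for $\kappa'$, so $f_\kappa(z)=f_{\kappa'}(z)$.

\smallskip\noindent{\bf Step 2:} {\it Definition of $\hat f$, and Parts 1) and 2).}
Let $z\in\Xh$. Choose a frame with $z_j\in L_j^\circ\cup K_j$ and $\theta^*_\kappa(z)<1$. By Lemma \ref{jensen}, the frame $\kappa^m$ has the same properties for large $m$. Put $\hat f(z):=f_{\kappa^m}(z)$. By Step 1 this is well defined.

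If $z\in\Xo$, choose numbers $\alpha_j>\theta^*_{\kappa_j^m}(z_j)$ with sum less than $1$. The set $W$ of Theorem \ref{compact} is then a neighborhood of $z$, so $\hat f$ is holomorphic near $z$.

If $z_j\in A_j$, the constant sequence of Dirac masses at $z_j$ is a Carleman sequence of order $0$. Hence $\hat f=f$ on $X\cap\Xh$.

Two functions are controlled on the intersection of their frames $\kappa^m$. So Lemma \ref{jensen} and Theorem \ref{compact} give linearity and multiplicativity. If $f=F|_X$ as in Part 1), summing the absolutely convergent series $\sum I(\mathbf k)$ over one index at a time gives $F(z)$.

A bounded $f$ is controlled by $|f|_X$ on every frame. So Part 2) follows from Part 4) of Theorem \ref{compact} on taking the infimum over $\kappa$.

\smallskip\noindent{\bf Step 3:} {\it Boundary values.}
For Part 3), choose condensers $\kappa_l$, $l\ne j$, with $\sum_{l\ne j}\theta^*_{\kappa_l}(z_l)<1$. They determine the sets $A_j^m$ of Lemma \ref{exhaust}. Let $z_j^\nu$ tend to $a$ through $A_j^m$, with condenser $\kappa_j$.

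For $p\ge m$ the $j$-th member of $\kappa^p$ is $\kappa_j$ itself. For large $p$ we still have $\sum_{l\ne j}\theta^*_{\kappa^p_l}(z_l)<1$. Therefore $(z',a)$ and, for large $\nu$, the points $(z',z_j^\nu)$ lie in $\Xh$ and in one set $W$ for $\kappa^p$. Separate continuity on $W$ gives Part 3).

In Part 4), $f$ is bounded on every $X_\kappa$. For $x_j\in A_j$, take the condenser provided by the approach. For $x_j\in D_j$, take one for which $\theta_{\kappa_j}^*(x_j)$ is close to $\eta(x_j,A_j,D_j)$. By upper semicontinuity, $x$ and, for large $\nu$, the points $z^\nu$ lie in $\Xh$ and in one set $W$. There $f_\kappa$ is continuous.
\end{proof}

\begin{proof}[Proof of Corollary A]
In Part 1), Baire's theorem shows that the interiors of the sets $A_2^m$ have dense union in $A_2$. Existence then follows from the Main Theorem and Proposition \ref{equal}.

For uniqueness, fix $z_1$. Every component of the fiber
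\[
\{z_2:\ \omega(z_2,A_2,D_2)<1-\omega(z_1,A_1,D_1)\}
\]
adjoins a nonempty open part of $A_2$ \cite[Proposition 3.8]{PN1}. The difference of two extensions tends to $0$ on a nonempty open subset of that part. So it vanishes on the component, by the boundary uniqueness theorem \cite[Theorem 2.1]{PN1}.

For Part 2) we use the following result of \cite[Theorem 1.1 and Section 3]{N3}: the density points of a compact subset of a $\cC^2$ boundary form a locally pluriregular set for conical approach. By Proposition \ref{upper}, no $\eta(\cdot,A_j,D_j)$ is identically $1$, so $X\subset\Xh$. Almost every $a\in A_2$ is a density point of a compact subset of some $A_2^m$. By Proposition \ref{upper} again, nontangential sequences tend to such a point through $A_2^m$.
\end{proof}

\section{Proof of Theorem B and concluding remarks}

\begin{proof}[Proof of Theorem B]
The equality $\eta=\omega$ in Part 2) is Proposition \ref{equal}.

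Since $A_j$ is open, $X$ is locally compact and each of its compact subsets lies in some $X_\kappa$. So $\cS_c(X)$ is a Fr\'echet space with the seminorms $|f|_{X_\kappa}$. By Theorem \ref{compact}, each evaluation $f\mapsto\hat f(z)$ is continuous.

Let $V\not\subset\Xo$ be a coordinate ball from a countable base. In Part 1) we also require $V\Subset\prod D_j$. Let $V_0$ be a component of $V\cap\Xo$ and let $l\ge1$ be an integer. Consider the set of $f$ for which $\hat f|_{V_0}$ has a holomorphic extension $\tilde f$ to $V$ with $|\tilde f|\le l$. It is convex and balanced, and it is closed by Montel's theorem. By Baire's theorem it suffices to show that each of these countably many sets has empty interior.

Suppose that one of them has an interior point. Then $\tilde f$ exists for every $f$, and for some frame $\kappa$ and some constant $C$,
\begin{equation}\label{ext}
|\tilde f|_V\le C|f|_{X_\kappa},\qquad f\in\cS_c(X).
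\end{equation}
Pick $p\in V\cap\partial V_0$. Then $p\notin\Xo$.

\smallskip\noindent{\bf Case 1:} $p\in\prod D_j$.
Take a ball $V'\Subset V\cap\prod D_j$ about $p$, and enlarge $\kappa$ so that $V'\subset\prod L_j^\circ$. We claim that $\theta_\kappa\le1$ on $V'$.

Otherwise there are $z\in V'$, $g_j\in E_j$ and $t_j>0$ with $|g_j|_{K_j}\le1$, $|g_j|_{L_j}\le e^{t_j}$ and
\[
\beta:=\sum_jt_j^{-1}\log|g_j(z_j)|>1.
\]
The function $f:=\prod_jg_j(z_j)^{\lfloor T/t_j\rfloor}$ is its own extension to $V'$. It satisfies $|f|_{X_\kappa}\le e^T$ and $|f(z)|\ge e^{\beta T-O(1)}$. This contradicts \eqref{ext} as $T\to\infty$, and the claim follows.

Thus the plurisubharmonic function $\theta_\kappa^*$ is at most $1$ almost everywhere on $V'$, hence everywhere. So $\eta\le1$ on $V'$. As $\eta<1$ on $V'\cap V_0$, the maximum principle gives $\eta(p)<1$, a contradiction. This proves Part 1).

\smallskip\noindent{\bf Case 2:} {\it some $p_j$ lies in $\partial D_j$, in the setting of Part 2).}
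Apply \eqref{ext} to functions of $z_j$ alone. We obtain a neighborhood $U$ of $p_j$, with $U\cap D_j$ connected, such that every $g\in\cC(\overline{D_j})\cap\cO(D_j)$ extends from $U\cap D_j$ to some $\tilde g\in\cO(U)$ with $|\tilde g|_U\le C|g|_{D_j}$.

By \cite{DF} there is a negative plurisubharmonic function $\tau$ on $D_j$ which is continuous on $\overline{D_j}$ and vanishes on $\partial D_j$. Put $u_\nu:=\max(1+\nu\tau,0)$, and choose $z^\nu\to p_j$ in $D_j$ with $u_\nu(z^\nu)\ge3/4$. Apply Theorem \ref{approx} with $u=\varphi=u_\nu$, $z_0=z^\nu$, $\eps=1/\nu$ and $k$ large.

For large $\nu$, the functions $w_\nu:=k^{-1}\log|\tilde g|\in\PSH(U)$ satisfy
\[
w_\nu\le2\ \text{ on }U,\qquad w_\nu(z^\nu)\ge1/2,\qquad\limsup_\nu w_\nu\le0\ \text{ on }U\cap D_j.
\]
As $D_j$ contains a cone with vertex $p_j$, it is not thin there. So $(\limsup w_\nu)^*(p_j)\le0$. Hartogs' lemma now gives $w_\nu\le1/4$ on a fixed neighborhood of $p_j$ for large $\nu$, a contradiction.
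\end{proof}

We end with two examples concerning the hypotheses, and with the questions that we have not settled.

\smallskip\noindent1. For arbitrary sets, $\eta$ cannot be replaced by the function \eqref{omega}. Let $D_1=D_2$ be the unit disc, and let $A_1,A_2$ be disjoint subsets of the circle, both of full outer measure. Then $\omega\equiv0$, and $f(z,w):=1/(z-w)$ belongs to $\cS_c(X)$. If $F\in\cO(D_1\times D_2)$ had boundary values $f$ on $D_1\times A_2$, Privalov's uniqueness theorem would give $(z-w)F(z,w)\equiv1$, which is impossible.

\smallskip\noindent2. Continuity of the slices cannot be weakened to the mere existence of angular limits, even at every point. Let $\Phi$ be a nonconstant entire function which tends to $0$ at infinity outside a half-strip about the positive real axis \cite[\S4.1]{Ha}. Let $D_1=D_2$ be the upper half-plane and $A_1=A_2=\R$. Put $f(z,w):=\Phi(1/(z-w))$ for $z\ne w$, and $f(a,a):=0$. Every slice has the correct angular limit at every real point. By Privalov's theorem, any extension to $D_1\times D_2$ equals $\Phi(1/(z-w))$, which is singular on the diagonal. This is consistent with \cite[Theorem B]{PN2}, where the slices are also locally bounded.

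\smallskip\noindent3. We do not know whether condition (B) can be dropped when $N\ge3$. Nor have we treated mappings into complex spaces, which are allowed in \cite{N1}.

\smallskip\noindent4. Let $D$ be pseudoconvex and $\cC^2$ smooth only on the open set $A$, as in Theorem 1. Part 1) of Theorem B identifies the maximal wedge in terms of $\eta$, and we know that $\eta\le\omega$. Does $\eta=\omega$ always hold in this case?

\begin{thebibliography}{PN4}
\bibitem[Ca]{Ca} D. Catlin, \emph{Boundary behavior of holomorphic functions on pseudoconvex domains}, J. Differential Geom. 15 (1980).
\bibitem[DF]{DF} K. Diederich, J. E. Forn\ae ss, \emph{Pseudoconvex domains: bounded strictly plurisubharmonic exhaustion functions}, Invent. Math. 39 (1977).
\bibitem[Dr]{Dr} L. M. Dru\.zkowski, \emph{A generalization of the Malgrange--Zerner theorem}, Ann. Polon. Math. 38 (1980).
\bibitem[Ga]{Ga} T. W. Gamelin, \emph{Uniform Algebras and Jensen Measures}, Cambridge Univ. Press, 1978.
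\bibitem[GT]{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem[Go]{Go} A. A. Gonchar, \emph{On analytic continuation from the ``edge of the wedge''}, Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985).
\bibitem[Ha]{Ha} W. K. Hayman, \emph{Meromorphic Functions}, Clarendon Press, 1964.
\bibitem[Ho]{Ho} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.
\bibitem[Ko]{Ko} J. J. Kohn, \emph{Global regularity for $\bar\partial$ on weakly pseudo-convex manifolds}, Trans. Amer. Math. Soc. 181 (1973).
\bibitem[N1]{N1} V.-A. Nguy\^en, \emph{A unified approach to the theory of separately holomorphic mappings}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008), 181--240.
\bibitem[N2]{N2} V.-A. Nguy\^en, \emph{Recent developments in the theory of separately holomorphic mappings}, Colloq. Math. 117 (2009).
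\bibitem[N3]{N3} V.-A. Nguy\^en, \emph{Corrigendum: Conical plurisubharmonic measure and new cross theorems}, arXiv:0901.3222.
\bibitem[OT]{OT} T. Ohsawa, K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. 195 (1987).
\bibitem[PN1]{PN1} P. Pflug, V.-A. Nguy\^en, \emph{A boundary cross theorem for separately holomorphic functions}, arXiv:math/0411657.
\bibitem[PN2]{PN2} P. Pflug, V.-A. Nguy\^en, \emph{Boundary cross theorem in dimension 1}, arXiv:math/0503326.
\bibitem[PN3]{PN3} P. Pflug, V.-A. Nguy\^en, \emph{Generalization of a theorem of Gonchar}, arXiv:math/0610359.
\bibitem[PN4]{PN4} P. Pflug, V.-A. Nguy\^en, \emph{Envelope of holomorphy for boundary cross sets}, arXiv:math/0703737.
\bibitem[Wi]{Wi} F. Wikstr\"om, \emph{Jensen measures and boundary values of plurisubharmonic functions}, Ark. Mat. 39 (2001).
\bibitem[Za]{Za} V. P. Zahariuta, \emph{Separately analytic functions, generalizations of Hartogs' theorem, and envelopes of holomorphy}, Math. USSR-Sb. 30 (1976).
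\end{thebibliography}

\end{document}
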